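\documentclass[12pt,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}

\title{Cut-Set Bounds on Share Size in Hypergraph Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long the shares of a secret sharing scheme must be is unknown, even when every minimal authorized set has a fixed size $k$. For $n$ parties and fixed $k\ge3$, the best lower bound on the total share size has been $\Omega(n^{2-1/(k-1)})$ times the size of the secret. Shannon-type inequalities cannot prove more than $n^2$. This paper closes the gap between the two exponents for every $k\ge4$. We give a recursive rule that bounds the information crossing a cut of the parties, and apply it to hypergraphs built from overlapping induced matchings. The result is an explicit access structure, with minimal authorized sets of size four, that needs total share size $n^{2-o(1)}$. With sets of size $O(\log\log\log n)$ we obtain $\Omega(n^2)$. The bounds hold for nonlinear schemes and for secrets of any length, and they tolerate constant leakage and error. We also show that four is the least size for which a single cut can give a superlinear bound.
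\end{abstract}

\section{Introduction}

A secret sharing scheme~\cite{Sha79,Bla79} gives each of $n$ parties a share of a secret. Authorized sets of parties can recover the secret, and other sets learn nothing about it. Every monotone family of authorized sets has such a scheme~\cite{ISN87}, but the known general constructions use exponentially long shares. The central problem of the subject is to determine how long the shares have to be.

Lower bounds for arbitrary schemes are obtained by treating the joint entropies of the shares as a polymatroid~\cite{CDGV93}. In this way Csirmaz proved that the total share size can be $\Omega(n^2/\log n)$ times the size of the secret~\cite{Csi96}. He also showed that the polymatroid axioms never give more than $n^2$~\cite{Csi97}. Williamson recently reached this ceiling, up to a constant, for unrestricted access structures~\cite{Wil26}.

Less is known when the minimal authorized sets are small. If they all have size $k$, they are the edges of a $k$-uniform hypergraph. This case is basic to the general problem, since efficient schemes for small $k$ would improve the best schemes for all access structures~\cite{Bei23}. Beimel~\cite{Bei23} proved the lower bound $\Omega(n^{2-1/(k-1)}/k)$ for $3\le k\le\log n$, and we know of no improvement for any fixed $k\geq3$. His bound is polynomially smaller than the ceiling. This leaves open whether small edges force such a loss.

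We show that they do not, as soon as $k\ge4$. Our approach resembles the work of Thakor, Grant and Chan on network coding~\cite{TGC16}. They avoid an exponentially large polymatroid program by looking for a \emph{bottleneck}, a small set of variables that must hold much information. They certify bottlenecks with a recursive procedure on a graph, each step of which is valid for all polymatroids. We develop such a procedure for hypergraph access structures. A network has many sources to push through a bottleneck, whereas here there is one secret. Our procedure therefore counts the same secret many times, under different conditioning. On suitable hypergraphs it counts the secret once for every edge.

\subsection{Organization and Main Results}

Section~\ref{sec:background} reviews polymatroids and their use in secret sharing. Section~\ref{sec:main} contains the new results. The recursive rule is Lemma~\ref{lem:rules}, and the hypergraphs are given in Definition~\ref{def:lift}. Theorem~\ref{thm:four} proves the lower bound
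\[
n^2\,2^{-O((\log n)^{2/3})}
\]
for every $k\ge4$. Hence the best polymatroid bound for $k$-uniform hypergraphs has exponent exactly $2$ (Corollary~\ref{cor:exponent}). Theorem~\ref{thm:quadratic} gives $\Omega(n^2)$ with $k=O(\log\log\log n)$. Section~\ref{sec:comparison} compares these results with earlier bounds and shows why the method stops at $k=4$. The Appendix treats quantum shares.

\subsection{Notation}

Calligraphic letters denote sets and hypergraphs. We write $\A\B$ for $\A\cup\B$ and identify an element with its singleton. Logarithms have base two. The symbol $S$ always stands for the secret, and $\langle\cdot,\cdot\rangle$ is the standard inner product of integer vectors.

\section{Background}\label{sec:background}

\subsection{Polymatroids}

For a real function $h$ on the subsets of a finite set, put
\[
h(\A\mid\C)=h(\A\C)-h(\C),\qquad
I_h(\A;\B\mid\C)=h(\A\mid\C)-h(\A\mid\B\C).
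\]

\begin{definition}[Polymatroid]
The function $h$ is \emph{submodular} if $I_h(\A;\B\mid\C)\ge0$ for all disjoint $\A,\B,\C$. It is a \emph{polymatroid} if it is also nondecreasing and $h(\emptyset)=0$.
\end{definition}

Joint entropy is a polymatroid. If $h$ is a polymatroid, so is $h(\cdot\mid\Z)$. The definitions give the chain rule
\begin{equation}\label{eq:chain}
I_h(\A_1\cdots\A_m;\B\mid\C)=\sum_{i=1}^m I_h(\A_i;\B\mid\A_1\cdots\A_{i-1}\C).
\end{equation}
Let $\A,\B,\C$ be disjoint, and let $\A'\subseteq\A$, $\B'\subseteq\B$ and $\Z\subseteq\A\B\setminus\A'\B'$. Using \eqref{eq:chain} in each argument and dropping nonnegative terms, we get
\begin{equation}\label{eq:mono}
I_h(\A;\B\mid\C)\ge I_h(\A';\B'\mid\Z\C).
\end{equation}

\subsection{Secret Sharing}

Let $\Hy=(\V,\E)$ be a hypergraph. Its vertices are the parties. It is \emph{$k$-uniform} if every edge has $k$ vertices. A set of vertices is \emph{independent} if it contains no edge.

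\begin{definition}[Scheme]
A \emph{perfect scheme} for $\Hy$ consists of finite random variables $S$ and $(X_v:v\in\V)$, with $H(S)>0$, such that the shares of each edge determine $S$ and the shares of each independent set are jointly independent of $S$. The \emph{total information ratio} $\sigma(\Hy)$ is the infimum of $\sum_vH(X_v)/H(S)$ over all perfect schemes.
\end{definition}

Our proofs also cover imperfect schemes. Fix $\varepsilon\in[0,1/3)$ for the whole paper and put
\[
\theta=1-3\varepsilon.
\]
For perfect schemes the reader may take $\varepsilon=0$ and $\theta=1$.

\begin{definition}[Realization]\label{def:realize}
A polymatroid $h$ on $\V\cup\{S\}$ \emph{realizes} $\Hy$ if
\begin{align}
h(S)&\le1,\label{eq:norm}\\
h(S\mid\U)&\ge1-\varepsilon\quad\text{for every independent }\U\subseteq\V,\label{eq:priv}\\
h(S\mid e)&\le\varepsilon\quad\text{for every }e\in\E.\label{eq:corr}
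\end{align}
\end{definition}

\subsection{Secret Sharing Bounds}

Define the \emph{polymatroid bound}
\[
\kappa(\Hy)=\inf\Big\{\sum_{v\in\V}h(v):h\text{ realizes }\Hy\Big\}.
\]
The entropy function of a perfect scheme, divided by $H(S)$, realizes $\Hy$. Thus $\sigma(\Hy)\ge\kappa(\Hy)$. For $\varepsilon=0$, this is the best bound that follows from Shannon-type inequalities. For $\varepsilon>0$, it also applies to schemes in which independent sets may learn, and edges may miss, a fraction $\varepsilon$ of $H(S)$.

Csirmaz~\cite{Csi97} showed that every hypergraph with $n$ vertices and nonempty edges is realized, with $\varepsilon=0$, by a polymatroid satisfying $h(v)\le n$ for all $v$. Therefore
\begin{equation}\label{eq:ceiling}
\kappa(\Hy)\le n^2.
\end{equation}

\section{Main Results}\label{sec:main}

All our bounds come from the correlation between two groups of parties once the secret is fixed.

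\begin{definition}[Cut value]\label{def:cut}
A \emph{cut} of $\Hy$ is a pair $(\A,\B)$ of disjoint vertex sets, called its \emph{sides}. Its \emph{value} is
\[
c_{\Hy}(\A,\B)=\inf_h I_h(\A;\B\mid S),
\]
where $h$ ranges over the realizations of the hypergraph induced on $\A\B$. We omit the subscript when $\Hy$ is understood.
\end{definition}

\begin{theorem}[Cut-set bound]\label{thm:cut}
If $h$ realizes $\Hy$, then $h(\A)$ and $h(\B)$ are both at least $c(\A,\B)$ for every cut $(\A,\B)$. Consequently $\kappa(\Hy)\ge2c(\A,\B)$.
\end{theorem}

\begin{IEEEproof}
The restriction of $h$ realizes the induced hypergraph. Hence
\[
\sum_{v\in\A}h(v)\ge h(\A)\ge h(\A\mid S)\ge I_h(\A;\B\mid S)\ge c(\A,\B).
\]
The same holds for $\B$.
\end{IEEEproof}

It remains to find cuts of large value with few vertices.

\subsection{Splitting a Cut}

For disjoint $\U,\Z\subseteq\V$, let $\Hy[\U\mid\Z]$ be the hypergraph on $\U$ with edges
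\[
\{e\setminus\Z: e\in\E,\ e\subseteq\U\Z\}.
\]
It is the access structure left on $\U$ after the shares of $\Z$ are published. For $\Z=\emptyset$ it is the induced hypergraph $\Hy[\U]$.

\begin{lemma}[Conditioning]\label{lem:cond}
If $h$ realizes $\Hy$, then $h(\cdot\mid\Z)$, restricted to $\U\cup\{S\}$, realizes $\Hy[\U\mid\Z]$.
\end{lemma}

\begin{IEEEproof}
First, $h(S\mid\Z)\le h(S)\le1$. If $\W$ is independent in $\Hy[\U\mid\Z]$, then $\W\Z$ is independent in $\Hy$, so $h(S\mid\W\Z)\ge1-\varepsilon$. For an edge $e\setminus\Z$ we have $h(S\mid(e\setminus\Z)\Z)\le h(S\mid e)\le\varepsilon$.
\end{IEEEproof}

\begin{lemma}[Rules for cuts]\label{lem:rules}
Let $(\A,\B)$ be a cut of $\Hy$.
\begin{enumerate}
\item[(R1)] If $\A$ and $\B$ are independent and $\A\B$ is not, then $c(\A,\B)\ge\theta$.
\item[(R2)] If $\U,\Z\subseteq\A\B$ are disjoint, then $c_{\Hy}(\A,\B)\ge c_{\Hy[\U\mid\Z]}(\A\cap\U,\B\cap\U)$.
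\item[(R3)] Let $\A_1,\dots,\A_m$ be pairwise disjoint subsets of $\A$, and let $\B_1,\dots,\B_m$ be arbitrary subsets of $\B$. Suppose that, for each $i$, every edge contained in $\A\B_i$ is contained in $\A_i\B_i$. Then
\[
c(\A,\B)\ge\sum_{i=1}^m c(\A_i,\B_i).
\]
The same holds with the two sides exchanged.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $h$ realize $\Hy[\A\B]$. Expanding the definitions gives
\[
I_h(\A;\B\mid S)=I_h(\A;\B)+h(S\mid\A)+h(S\mid\B)-h(S)-h(S\mid\A\B).
\]
Under the hypothesis of (R1), the right side is at least $2(1-\varepsilon)-1-\varepsilon=\theta$.

Rule (R2) follows from \eqref{eq:mono} and Lemma~\ref{lem:cond}.

For (R3), put $\Z_i=\A_1\cdots\A_{i-1}$. By \eqref{eq:mono} and \eqref{eq:chain},
\[
I_h(\A;\B\mid S)\ge\sum_{i=1}^m I_h(\A_i;\B\mid\Z_iS)\ge\sum_{i=1}^m I_h(\A_i;\B_i\mid\Z_iS).
\]
The hypothesis implies $\Hy[\A_i\B_i\mid\Z_i]=\Hy[\A_i\B_i]$. By Lemma~\ref{lem:cond}, $h(\cdot\mid\Z_i)$ realizes this hypergraph. So the $i$th term is at least $c(\A_i,\B_i)$.
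\end{IEEEproof}

\begin{example}[Matchings]\label{ex:matching}
Suppose that $\Hy[\A\B]$ consists of $m$ disjoint edges, each meeting both sides. Take $\A_i$ and $\B_i$ to be the two parts of the $i$th edge. Rules (R3) and (R1) give $c(\A,\B)\ge\theta m$. Such uses of an induced matching are classical in secret sharing~\cite{BDDV97,CL17}.
\end{example}

\begin{example}[Reusing one side]\label{ex:reuse}
Take the six edges $\{a_j,b_j,b_{j+1}\}$, with indices modulo $6$. Let $\A$ consist of the $a_j$ and $\B$ of the $b_j$. For $i=1,2,3$ put
\[
\A_i=\{a_i,a_{i+3}\},\qquad \B_i=\{b_i,b_{i+1},b_{i+3},b_{i+4}\}.
\]
The set $\A\B_i$ contains only the edges with $j=i$ and $j=i+3$. By (R3) and Example~\ref{ex:matching}, $c(\A,\B)\ge6\theta$. The sets $\B_i$ overlap, so they occupy six vertices rather than twelve.
\end{example}

Our plan is to make the overlap in Example~\ref{ex:reuse} very large. One use of (R3) then multiplies the value by $m$ and one side by $m$, while the other side grows only slightly. Two uses, on opposite sides, multiply the value by $m^2$ and the number of vertices by little more than $m$.

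\subsection{Overlapping Induced Matchings}

We need a bipartite graph with $m^{1+o(1)}$ vertices that is the union of $m$ induced matchings of size $m$. Such graphs were found by Ruzsa and Szemer\'edi~\cite{RS78}, using Behrend's construction~\cite{Beh46}; see also~\cite{AMS12}. The following explicit form is convenient.

Fix an integer $t\ge1$ and put
\[
\M=\{0,1,\dots,2^t-1\}^t,\qquad m=|\M|=2^{t^2},\qquad\lambda=2^{4t}.
\]
For $i,u\in\M$ define
\[
p(i,u)=(u,\langle i,u\rangle),\qquad q(i,u)=(u+i,\langle u,u\rangle).
\]
Matching $i$ joins $p(i,u)$ to $q(i,u)$ for each $u\in\M$.

\begin{lemma}\label{lem:rs}
The maps $p$ and $q$ have the following properties.
\begin{enumerate}
\item[(P1)] Each of them takes at most $\lambda m$ values.
\item[(P2)] For fixed $i$, both $p(i,\cdot)$ and $q(i,\cdot)$ are injective.
\item[(P3)] If $p(i,u)=p(i',v)$ and $q(i,u)=q(i',w)$, then $i=i'$.
\end{enumerate}
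\end{lemma}

\begin{IEEEproof}
The inner products are integers in $[0,t4^t)$, and $u+i$ takes at most $2^tm$ values. Since $t\le2^t$, (P1) follows. The first components give (P2).

For (P3), put $d=i-i'$. The first equation gives $v=u$ and $\langle d,u\rangle=0$. The second gives $w=u+d$ and $\langle w,w\rangle=\langle u,u\rangle$. Hence $\langle d,d\rangle=\langle w,w\rangle-\langle u,u\rangle-2\langle d,u\rangle=0$.
\end{IEEEproof}

\subsection{Lifting a Hypergraph}

We now combine copies of this graph so that (R3) applies to the two sides in turn. The construction is indexed by strings $x=(x_1,\dots,x_{2t})$. Each inner letter has two roles: it selects an edge of a matching on one side, and a whole matching on the other side.

\begin{definition}[Lift]\label{def:lift}
Let $\G$ be a hypergraph whose vertex set is partitioned into $\A^0$ and $\B^0$. For $x\in\M^{2t}$ define four \emph{tags}
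\begin{align*}
a(x)&=\big(1;\ x_1,\ p(x_2,x_3),\ p(x_4,x_5),\dots,p(x_{2t-2},x_{2t-1}),\ x_{2t}\big),\\
a'(x)&=\big(2;\ x_1,\ q(x_2,x_3),\ q(x_4,x_5),\dots,q(x_{2t-2},x_{2t-1}),\ x_{2t}\big),\\
b(x)&=\big(3;\ p(x_1,x_2),\ p(x_3,x_4),\dots,p(x_{2t-1},x_{2t})\big),\\
b'(x)&=\big(4;\ q(x_1,x_2),\ q(x_3,x_4),\dots,q(x_{2t-1},x_{2t})\big).
\end{align*}
The leading number keeps the four kinds apart. Let $\T(x)=\{a(x),a'(x),b(x),b'(x)\}$. Define also \emph{copies} of the vertices of $\G$, regarded as distinct from all tags:
\[
v^x=\begin{cases}(v;x_1,x_3,\dots,x_{2t-1}),&v\in\A^0,\\ (v;x_2,x_4,\dots,x_{2t}),&v\in\B^0.\end{cases}
\]
Put
\[
\A_x=\{a(x),a'(x)\}\cup\{v^x:v\in\A^0\},\qquad
\B_x=\{b(x),b'(x)\}\cup\{v^x:v\in\B^0\}.
\]
The \emph{lift} $L_t(\G)$ has sides $\A=\bigcup_x\A_x$ and $\B=\bigcup_x\B_x$, vertex set $\A\B$, and edges
\[
e(x,f)=\T(x)\cup\{v^x:v\in f\},\qquad x\in\M^{2t},\quad f\text{ an edge of }\G.
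\]
\end{definition}

\begin{lemma}[Size of the lift]\label{lem:size}
If $|\A^0|,|\B^0|\le s$, then $|\A|,|\B|\le2^{t^3}\big(s+2^{5t^2+1}\big)$.
\end{lemma}

\begin{IEEEproof}
Each vertex of $\G$ has $m^t=2^{t^3}$ copies. By (P1), there are at most $m^2(\lambda m)^{t-1}$ tags of each of the first two kinds, and at most $(\lambda m)^t$ of each of the last two. Both numbers are at most $m^{t+1}\lambda^t=2^{t^3+5t^2}$.
\end{IEEEproof}

For a string $\pi$ over $\M$ of length at most $2t$, let $\A_\pi$ and $\B_\pi$ be the unions of $\A_x$ and $\B_x$, respectively, over all $x\in\M^{2t}$ with prefix $\pi$. The empty string gives $(\A,\B)$. We write $\pi i$ for $\pi$ followed by $i\in\M$.

\begin{lemma}[Separation]\label{lem:sep}
Let $1\le j\le2t$ and let $\pi$ have length $j-1$. If $j$ is odd, then:
\begin{enumerate}
\item[(S1)] the sets $\A_{\pi i}$, $i\in\M$, are pairwise disjoint;
\item[(S2)] if $x$ has prefix $\pi$ and $b(x),b'(x)\in\B_{\pi i}$, then $x_j=i$.
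\end{enumerate}
If $j$ is even, the same statements hold with $\A,a,a'$ and $\B,b,b'$ exchanged.
\end{lemma}

\begin{IEEEproof}
Let $j$ be odd and let $x$ have prefix $\pi$. For (S1), we check that each vertex of $\A_x$, together with $\pi$, determines $x_j$. A copy has $x_j$ as a component. If $j=1$, so do both tags. If $j\ge3$, the tags have the components $p(x_{j-1},x_j)$ and $q(x_{j-1},x_j)$, respectively. Since $\pi$ fixes $x_{j-1}$, each of these determines $x_j$ by (P2).

For (S2), there are strings $y,z$ with prefix $\pi i$ such that $b(x)=b(y)$ and $b'(x)=b'(z)$. In particular,
\begin{equation}\label{eq:sep}
p(x_j,x_{j+1})=p(i,y_{j+1}),\qquad q(x_j,x_{j+1})=q(i,z_{j+1}).
\end{equation}
By (P3), $x_j=i$.

Now let $j$ be even. Each vertex of $\B_x$ has one of $x_j$, $p(x_{j-1},x_j)$ and $q(x_{j-1},x_j)$ as a component. This gives (S1) as before. For (S2), we have $a(x)=a(y)$ and $a'(x)=a'(z)$ for some $y,z$ with prefix $\pi i$. If $j<2t$, this again gives \eqref{eq:sep}. If $j=2t$, the last component of $a(x)=a(y)$ gives $x_j=i$.
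\end{IEEEproof}

\begin{lemma}[Value of the lift]\label{lem:value}
In $L_t(\G)$, the edges contained in $\A_x\B_x$ are exactly the sets $e(x,f)$ with $f$ an edge of $\G$. Moreover,
\begin{equation}\label{eq:value}
c(\A,\B)\ge\sum_{x\in\M^{2t}}c(\A_x,\B_x).
\end{equation}
\end{lemma}

\begin{IEEEproof}
We first show, by induction on the length of $\pi$, that
\begin{equation}\label{eq:prefix}
\T(x)\subseteq\A_\pi\B_\pi\quad\Longrightarrow\quad x\text{ has prefix }\pi.
\end{equation}
This is trivial for the empty string. Suppose $\T(x)\subseteq\A_{\pi i}\B_{\pi i}$. Then $\T(x)\subseteq\A_\pi\B_\pi$, so $x$ has prefix $\pi$. By (S2), its next letter is $i$. This proves \eqref{eq:prefix}. For strings of length $2t$, it gives the first assertion.

Next let $\pi$ have length $j-1$, with $j$ odd. We apply (R3) to the cut $(\A_\pi,\B_\pi)$ and the pairs $(\A_{\pi i},\B_{\pi i})$, $i\in\M$. The sets $\A_{\pi i}$ are disjoint by (S1). Suppose that an edge $e(x,f)$ is contained in $\A_\pi\B_{\pi i}$. Then $x$ has prefix $\pi$ by \eqref{eq:prefix}, and $x_j=i$ by (S2). Hence $e(x,f)\subseteq\A_x\B_x\subseteq\A_{\pi i}\B_{\pi i}$. Rule (R3) now gives
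\[
c(\A_\pi,\B_\pi)\ge\sum_{i\in\M}c(\A_{\pi i},\B_{\pi i}).
\]
For even $j$, the same inequality follows with the sides exchanged. Applying it for $j=1,\dots,2t$ proves \eqref{eq:value}.
\end{IEEEproof}

\begin{remark}[Padding]\label{rem:pad}
Suppose that we add a fixed set $\Z$ of new vertices to every edge of a hypergraph, add some isolated vertices, and place all new vertices on one side of a cut. By (R2), the value does not decrease. We may therefore raise both the edge size and the number of vertices.
\end{remark}

\subsection{A Bound for Edges of Size Four}

Let $\Hy_t$ be the lift of the hypergraph with no vertices and one empty edge. Its vertices are the tags, and its edges are the sets $\T(x)$. These sets are distinct by \eqref{eq:prefix}. Thus $\Hy_t$ is $4$-uniform and has $m^{2t}=2^{2t^3}$ edges.

\begin{theorem}[Near-quadratic bound]\label{thm:four}
The hypergraph $\Hy_t$ has at most $2^{t^3+5t^2+2}$ vertices and a cut of value at least $\theta\,2^{2t^3}$. For all $n\ge512$ and $4\le k\le n/2$, there is an explicit $k$-uniform hypergraph $\Hy$ on $n$ vertices with
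\[
\sigma(\Hy)\ge\kappa(\Hy)\ge\theta\,n^2\,2^{-60(\log n)^{2/3}}.
\]
\end{theorem}

\begin{IEEEproof}
The vertex count is Lemma~\ref{lem:size} with $s=0$. For each $x$, the sets $\A_x$ and $\B_x$ have two vertices each, so they are independent. Their union is an edge. By (R1), each of the $2^{2t^3}$ terms in \eqref{eq:value} is at least $\theta$.

Given $n$, choose the largest $t\geq1$ with $2^{t^3+5t^2+2}\le n/2$. Then
\[
\log n<(t+1)^3+5(t+1)^2+3\le t^3+30t^2\le t^3+30(\log n)^{2/3}.
\]
Pad $\Hy_t$ to edge size $k$ and to $n$ vertices by Remark~\ref{rem:pad}, and apply Theorem~\ref{thm:cut}.
\end{IEEEproof}

\begin{corollary}\label{cor:exponent}
For every fixed $k\ge4$, the maximum of $\kappa(\Hy)$ over $k$-uniform hypergraphs on $n$ vertices is $n^{2-o(1)}$. In particular, there are such hypergraphs for which the average share in every perfect scheme has entropy at least $n^{1-o(1)}H(S)$.
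\end{corollary}

\begin{IEEEproof}
Combine Theorem~\ref{thm:four} with \eqref{eq:ceiling}.
\end{IEEEproof}

\begin{remark}
The entropy of the dealer's randomness is at least $H(X_\V\mid S)\ge I(X_\A;X_\B\mid S)$. So these hypergraphs also require $n^{2-o(1)}H(S)$ random bits.
\end{remark}

\subsection{When Edges Are Slightly Larger}

The loss in Theorem~\ref{thm:four} is caused by the number of tags. Copies cause no loss, since each vertex has $m^t$ of them while the value grows by $m^{2t}$. If the hypergraph being lifted is already large, the tags form a negligible part of the lift. Repeated lifting then removes the loss.

\begin{theorem}[Quadratic bound]\label{thm:quadratic}
There is an absolute constant $C$ with the following property. For all $n\ge2^{27}$ and $C\log\log\log n\le k\le n/2$, there is an explicit $k$-uniform hypergraph $\Hy$ on $n$ vertices with
\[
\sigma(\Hy)\ge\kappa(\Hy)\ge\theta\,2^{-31}n^2.
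\]
\end{theorem}

\begin{IEEEproof}
For integers $\ell\ge12$ put
\[
D_\ell=2^{12}+\sum_{j=12}^{\ell-1}2^{-j/2}<2^{13}.
\]
We construct a uniform hypergraph $\G_\ell$ whose vertices are partitioned into two sides of size at most $D_\ell2^\ell$, forming a cut of value at least $\theta4^\ell$.

Let $\G_{12}$ be a graph with $2^{24}$ disjoint edges, each crossing the cut. It has the required value by Example~\ref{ex:matching}. For $\ell\ge13$, choose the largest $t\geq1$ with $t^3+10t^2+2\le\ell$. Put $r=\ell-t^3$, so that $12\le10t^2+2\le r<\ell$. Define $\G_\ell=L_t(\G_r)$.

Since $5t^2+1\le r/2$, Lemma~\ref{lem:size} bounds each side by
\[
2^{t^3}\big(D_r2^r+2^{r/2}\big)=\big(D_r+2^{-r/2}\big)2^\ell\le D_\ell2^\ell.
\]
To bound the value, fix $x$ and put $\Z=\T(x)$ and $\U=\A_x\B_x\setminus\Z$. By the first assertion of Lemma~\ref{lem:value}, the map $v\mapsto v^x$ is an isomorphism from $\G_r$ to $\G_\ell[\U\mid\Z]$ that preserves the sides. Rule (R2) gives $c(\A_x,\B_x)\ge\theta4^r$. By \eqref{eq:value},
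\[
c(\A,\B)\ge2^{2t^3}\theta4^r=\theta4^\ell.
\]

Each lift raises the edge size by four, so we count the lifts. The maximality of $t$ gives
\[
r<(t+1)^3-t^3+10(t+1)^2+2\le49t^2\le49\ell^{2/3}.
\]
Equivalently, $r/49^3<(\ell/49^3)^{2/3}$. Thus the parameter falls below $2\cdot49^3$ after $O(\log\log\ell)$ steps. It decreases at every step, so a bounded number of further steps brings it to $12$. The edges of $\G_\ell$ therefore have size $O(\log\log\ell)$.

Finally take $\ell=\lfloor\log n\rfloor-15$. Then $\G_\ell$ has at most $2^{\ell+14}\le n/2$ vertices, and $4^\ell\ge2^{-32}n^2$. Remark~\ref{rem:pad} and Theorem~\ref{thm:cut} complete the proof.
\end{IEEEproof}

\section{Comparison}\label{sec:comparison}

We now set the new bounds beside earlier ones and examine how tight they are. Throughout this section $\varepsilon=0$.

\subsection{Beimel's Bound}

The closest earlier result is Beimel's bound $\Omega(n^{2-1/(k-1)}/k)$~\cite{Bei23}. It gives $\Omega(n^{5/3})$ for $k=4$ and $\Omega(n^{7/4})$ for $k=5$. Theorem~\ref{thm:four} gives $n^{2-o(1)}$ in both cases. Theorems~\ref{thm:four} and~\ref{thm:quadratic} together improve it asymptotically over the whole range $4\le k\le\log n$. Our constants are large, and we claim no improvement for small $n$.

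Beimel's proof follows Csirmaz~\cite{Csi97}. It exposes the parties of a large set one at a time, and each exposure charges one secret to a small set. The small set needs a different $(k-1)$-subset for each exposure, which causes the factor $n^{1/(k-1)}$. Rule (R3) exposes whole blocks and treats each block recursively with the sides exchanged. The induced matchings let the same four vertices serve at every level of this recursion.

Ruzsa--Szemer\'edi graphs are an established tool in other lower bounds, for example in graph streaming~\cite{AR20}. The alternation between two sides is also reminiscent of Hesse's product construction for graph shortcuts~\cite{Hes03}.

\subsection{Bounds for Unrestricted Structures and for Linear Schemes}

The bound $\Omega(n^2)$ for unrestricted access structures is due to Williamson~\cite{Wil26}. What Theorem~\ref{thm:quadratic} adds is that edges of size $O(\log\log\log n)$ suffice. By \eqref{eq:ceiling}, the order $n^2$ cannot be exceeded with Shannon-type inequalities.

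For linear schemes the ceiling does not apply. For example, Beimel, G\'al and Paterson~\cite{BGP97} proved $\Omega(n^{5/2})$ for a structure with minimal sets of constant size. Their argument uses linear algebra and gives no bound for general schemes.

\subsection{Sharing Separately on Each Edge}

The simplest scheme for a hypergraph splits the secret into uniformly random summands on each edge, independently for different edges~\cite{BL88}. For $\Hy_t$ it is within a factor of two of optimal.

\begin{corollary}
Let $\E_t$ be the edge set of $\Hy_t$. Then $2|\E_t|\le\kappa(\Hy_t)\le\sigma(\Hy_t)\le4|\E_t|$.
\end{corollary}

\begin{IEEEproof}
The lower bound follows from Theorems~\ref{thm:cut} and~\ref{thm:four}. For a uniform secret bit, the scheme just described distributes four bits per edge.
\end{IEEEproof}

\subsection{Edges of Size Three}

Our edges have two vertices on each side of the cut. The next result shows that no cut can do as well with smaller edges.

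\begin{theorem}\label{thm:three}
If every edge of $\Hy$ has between one and three vertices, then $c(\A,\B)\le|\A|+|\B|$ for every cut.
\end{theorem}

\begin{IEEEproof}
We give a perfect scheme for $\Hy[\A\B]$ with a uniform secret bit $S$. Give each vertex $v$ an independent uniform bit $R_v$. An edge $e$ that meets both sides has a vertex $v(e)$ that is its only vertex on that side. Share $S\oplus R_{v(e)}$ additively among $e\setminus\{v(e)\}$. For an edge within one side, share $S$ additively among its vertices. Use fresh randomness for each sharing.

Every edge recovers $S$. Now let $\U$ be independent. It misses a summand of each sharing of $S$. If $v\in\U$, it also misses a summand of each sharing of $S\oplus R_v$. Incomplete sharings are uniform and independent of everything else that $\U$ sees. So, for each $v$, the set $\U$ sees at most one of $R_v$ and $S\oplus R_v$. Its view is therefore independent of $S$.

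Each sharing lies within one side. Hence $X_\A$ and $X_\B$ are independent given $S$ and $R=(R_v:v\in\A\B)$. It follows that
\[
I(X_\A;X_\B\mid S)\le H(R)+I(X_\A;X_\B\mid S,R)=|\A|+|\B|.
\]
\end{IEEEproof}

The largest cut value on $n$ vertices thus jumps from $\Theta(n)$ for $k=3$ to $n^{2-o(1)}$ for $k=4$. Theorem~\ref{thm:three} limits only single cuts. It does not limit $\kappa$, which can be $\Omega(n^{3/2})$ for $k=3$~\cite{Bei23}.

\section{Conclusion}

We gave a recursive cut-set bound for secret sharing and built hypergraphs on which it charges one secret to every edge. With edges of size four, the total share size must be $n^{2-o(1)}$ times the size of the secret. This determines the exponent of the polymatroid bound for every fixed $k\ge4$. With edges of size $O(\log\log\log n)$, the bound is $\Omega(n^2)$.

The exponent for $k=3$ remains open, and Theorem~\ref{thm:three} shows that one cut will not settle it. We also have not determined the true worst-case share size of $k$-uniform hypergraphs. For fixed $k\geq4$ it lies between our bound and $O(n^k/\log n)$~\cite{CLT15}. Any larger exponent in the lower bound needs more than Shannon-type inequalities.

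\appendix[Quantum Shares]

Suppose that the secret is classical and the shares are finite-dimensional quantum systems. Let $h$ be the von Neumann entropy divided by $H(S)$, and assume \eqref{eq:priv} and \eqref{eq:corr}. By strong subadditivity~\cite{LR73}, $h$ is submodular, although it need not be nondecreasing.

Equations \eqref{eq:chain} and \eqref{eq:mono} and Lemmas~\ref{lem:cond} and~\ref{lem:rules} use only submodularity and $h(\emptyset)=0$. So our lower bounds on cut values remain valid when Definition~\ref{def:realize} admits all such functions. Let $w$ be one of these bounds, for a cut $(\A,\B)$. Then $I_h(\A;\B\mid S)\ge w$.

For each value of $S$, the quantum mutual information between the two sides is at most twice the logarithm of the dimension of either side. Each side therefore holds at least $wH(S)/2$ qubits. The hypergraphs of Theorems~\ref{thm:four} and~\ref{thm:quadratic} thus require $n^{2-o(1)}H(S)$ and $\Omega(n^2)H(S)$ qubits in total, respectively.

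\end{document}
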